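\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\As}{\mathsf{A}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}

\title{Lee-Yang polynomials and the Schur-Agler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

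\begin{document}

\begin{abstract}
We prove a Lee-Yang circle theorem for the Schur-Agler class: the
rational inner functions attached to the partition function of any
finite Ising ferromagnet satisfy von Neumann's inequality for commuting
contractions.  More generally, every polynomial built from symmetric
multi-affine stable polynomials by products and Asano contractions is
an Agler denominator.  The proof uses a Christoffel-Darboux formula
whose sums of squares terms again satisfy Christoffel-Darboux formulas.
Some such strengthening is necessary, since we also show that Asano
contraction does not preserve Agler denominators, even when it is
applied to a contractive determinant.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial in $n$ variables is \emph{semi-stable} if it does not
vanish on the open polydisk $\D^n$, and \emph{stable} if it does not
vanish on $\cD^n$.  For a finite set $V$, let $\cM(V)$ be the space of
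multi-affine polynomials
\[
p(z) = \sum_{\al \subset V} p_\al z^\al, \qquad z^\al = \prod_{j \in \al} z_j .
\]
Many of the semi-stable polynomials of statistical mechanics and
combinatorics are of this type.  The basic example and the basic tool
are given by the following two theorems.

\begin{theorem}[Lee-Yang]
Suppose $a_{jk} = \overline{a_{kj}}$ and $|a_{jk}| \leq 1$ for $j \ne k$
in $[n] = \{1,\dots,n\}$.  Then
\begin{equation} \label{LY}
P(z) = \sum_{\al \subset [n]} z^\al \prod_{j \in \al} \prod_{k \notin \al} a_{jk}
\end{equation}
is semi-stable.
\end{theorem}

When $0 < a_{jk} \leq 1$, $P$ is the partition function of a
ferromagnetic Ising model, and $z_j$ records the external field at the
site $j$.  See \cite{LY52} and \cite{dR10}.

\begin{theorem}[Asano] \label{asano}
Write $p \in \cM(V)$ as
\[
p = f_{00} + z_a f_{10} + z_b f_{01} + z_a z_b f_{11},
\]
where the $f_{rs}$ do not involve $z_a, z_b$, and let $z_c$ be a new
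variable.  If $p$ is stable or semi-stable, then so is its \emph{Asano
contraction} $\As p = f_{00} + z_c f_{11}$.
\end{theorem}

See \cite{tA70} or the appendix of \cite{dR10}.  Given $p \in \cM(V)$
and $q \in \cM(W)$, where $V$ and $W$ may overlap, their
\emph{Schur-Hadamard product} is
\[
p * q = \sum_{\al \subset V \cup W} p_{\al \cap V}\, q_{\al \cap W}\, z^\al .
\]
It is obtained by multiplying $p$ and $q$ in disjoint copies of the
variables and then contracting once for each element of $V \cap W$.  It
therefore preserves semi-stability.  By the Grace-Walsh-Szeg\H{o}
theorem, a symmetric $q \in \cM(W)$ is semi-stable as soon as
$q(z,\dots,z)$ has no zeros in $\D$.  Taking Schur-Hadamard products of
such symmetric factors is the standard method for proving the Lee-Yang
theorem, its extensions to many-body interactions \cite{dR10},
\cite{LSS17}, and its analogues for counting subgraphs \cite{dR99},
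\cite{dW09}.  See \cite{BB09b} for the general theory and \cite{WBGL26}
for a recent treatment in terms of tensor networks.

The aim of this article is to show that the polynomials produced by
this method have an operator theoretic property which is stronger than
the absence of zeros.  For $p \in \cM(V)$ put
$\tilde{p}(z) = z^V \overline{p(1/\bar z)}$.

\begin{definition} \label{def:Agler}
A semi-stable $p \in \cM(V)$ is an \emph{Agler denominator} if
\begin{equation} \label{CD}
|p(z)|^2 - |\tilde{p}(z)|^2 = \sum_{j \in V} (1-|z_j|^2) K_j(z),
\end{equation}
where each $K_j$ is a sum of squared moduli of polynomials in
$\cM(V \setminus j)$.
\end{definition}

The terminology is from \cite{gK11b}, and \eqref{CD} is a several
variable form of the Christoffel-Darboux formula.  It holds exactly
when the rational inner function $\phi = \tilde p/p$ belongs to the
\emph{Schur-Agler class} (\emph{Agler class} for short), meaning that
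\begin{equation} \label{vN}
\|\phi(T)\| \leq 1
\end{equation}
for every tuple $T$ of commuting strict contractions on a Hilbert
space.  Semi-stability alone gives \eqref{vN} for scalars.  In one or
two variables that is enough \cite{tA63}, but in three or more it is
not \cite{nV74}, \cite[Example 5.1]{GKW13}.  See \cite{mH23} and
\cite{HW26} for recent work on the size of the gap.

Few natural families of Agler denominators are known beyond two
variables.  There are the stable polynomials of degree $(1,1,1)$
\cite{aK89} and of degree $(n,1,1)$ \cite{gK11c}.  In any number of
variables, there are the determinants $\det(I - KZ)$ with $K$ a
contraction and $Z = \diag(z_1,\dots,z_n)$ \cite[Theorem 5.2]{GKW13}.
Knese \cite{gK11b} showed that $q(rz)$ is an Agler denominator for
small $r$ when $q$ is symmetric and multi-affine with $q(0)\neq 0$, and
asked whether stability of $q$ suffices with $r=1$.  That question
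concerns a single factor in the method above.  We ask it for the whole
method.

\begin{question} \label{question}
Is every Schur-Hadamard product of semi-stable symmetric polynomials an
Agler denominator?  In particular, is there a Lee-Yang theorem for
commuting contractions?
\end{question}

Our main result says that the answer is yes.  There is no restriction
on the number of factors or on the way they overlap.

\begin{theorem} \label{mainthm}
Let $V = V_1 \cup \dots \cup V_m$.  For each $k$, let
$q_k \in \cM(V_k)$ be symmetric, and suppose $q_k(z,\dots,z)$ has no
zeros in $\D$.  Then
\[
p = q_1 * \dots * q_m
\]
is an Agler denominator.  Moreover, if $j \in V$ and $p = f + z_j g$
with $f,g \in \cM(V\setminus j)$, then $g/f$ is in the Agler class.
\end{theorem}

The case $m=1$ answers Knese's question.  Factors in one and two
variables give the following.

\begin{theorem} \label{LYthm}
Let $P$ be a Lee-Yang polynomial as in \eqref{LY}.  Then
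$P(r_1z_1,\dots,r_nz_n)$ is an Agler denominator for every
$r \in \cD^n$.  If $P = f + z_j g$, then the rational inner function
$g/f$ is in the Agler class.  Consequently, the magnetization
\[
m_j = 1 - \frac{2z_j}{P}\frac{\partial P}{\partial z_j}
\]
satisfies $\operatorname{Re} m_j(T) \geq 0$ for every $n$-tuple $T$ of
commuting strict contractions.
\end{theorem}

One would like to deduce Theorem \ref{mainthm} from the case $m=1$ by
an Agler class version of Asano's theorem.  No such version exists.

\begin{theorem} \label{detthm}
There is a strict contraction $K$ such that three Asano contractions
turn the stable Agler denominator $\det(I-KZ)$ into a stable polynomial
which is not an Agler denominator.
\end{theorem}

The reason is that a certain Alexandrov-Fenchel type inequality for
mixed discriminants has no sum of squares proof (Lemma \ref{notSOS}).

We get around this by requiring that the sums of squares terms in
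\eqref{CD} satisfy formulas of the same kind, that the terms of those
formulas do too, and so on until the variables run out.  Polynomials
with this property will be called \emph{recursive} (Definition
\ref{def:rec}).  Theorems \ref{mainthm} and \ref{LYthm} follow from the
next result.

\begin{theorem} \label{recthm}
\begin{enumerate}
\item A nonzero recursive polynomial $p$ is an Agler denominator, and
  $g/f$ is in the Agler class whenever $p = f + z_jg$ with $f,g$
  independent of $z_j$.
\item A symmetric multi-affine polynomial $q$ is recursive if
  $q(z,\dots,z)$ has no zeros in $\D$.
\item The recursive polynomials are closed under Asano contractions,
  Schur-Hadamard products, limits, and setting a variable equal to a
  point of $\cD$.
\item Let $V,W$ be disjoint and let $L:\cM(V) \to \cM(W)$ be linear.
  Then $L \otimes I : \cM(V\cup U) \to \cM(W \cup U)$ preserves
  recursive polynomials for every set $U$ of further variables if and
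  only if the \emph{symbol} $\sum_{\al \subset V} z^\al L(z^\al)$ is
  recursive.
\end{enumerate}
\end{theorem}

Item (4) is the counterpart of the Borcea-Br\"and\'en description of
stability preservers \cite{BB09a}.  The idea of a recursive formula
comes from Heilmann and Lieb \cite{HL72}.  They found
Christoffel-Darboux identities for matching polynomials in which the
squares are again matching polynomials; Godsil's path tree \cite{cG81}
expresses the same structure.  They also related the Ising model to
matchings, which is what first suggested Theorem \ref{LYthm}.  The
device of passing from $p$ to $p + u\tilde p$ is taken from
\cite{dR10}.

Sections \ref{sec:rec} and \ref{sec:sym} contain the proof of Theorem
\ref{recthm}.  It does not use the Lee-Yang, Asano, or
Grace-Walsh-Szeg\H{o} theorems.  Section \ref{sec:det} proves Theorem
\ref{detthm}, and Section \ref{sec:ex} gives further examples,
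including some quantum ferromagnets.

\section{Preliminaries}

The equivalence of \eqref{CD} and \eqref{vN} rests on the following.

\begin{theorem}[\cite{jA90}, {\cite[Theorems 2.9 and 2.10]{gK11a}}] \label{bounds}
Let $p \in \cM(V)$ be semi-stable.  Then $\tilde p/p$ is in the Agler
class if and only if \eqref{CD} holds with each $K_j$ a sum of squared
moduli of polynomials.  In that case the polynomials in $K_j$ can be
taken from $\cM(V\setminus j)$.
\end{theorem}

A \emph{form} on $V$ is an expression
\[
K(z) = \sum_{\al,\beta \subset V} K_{\al,\beta}\, z^\al \bar z^\beta .
\]
Let $\Sigma(V)$ be the cone of sums of squared moduli of elements of
$\cM(V)$.  These are the forms with positive semi-definite coefficient
matrix.  We abbreviate
\[
\rho_j = 1 - |z_j|^2 .
\]
For $j \in V$, a form can be written uniquely as
\[
K = K_{00} + z_j K_{10} + \bar z_j K_{01} + |z_j|^2 K_{11}
\]
with forms $K_{rs}$ on $V \setminus j$.  Define
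\[
\delta_j K = K_{00} - K_{11}, \qquad
\mu_j K = K_{00} + K_{11} = \tfrac12 \big(K|_{z_j = 1} + K|_{z_j=-1}\big).
\]
Thus $\delta_j |f + z_j g|^2 = |f|^2 - |g|^2$.  Asano contraction
extends linearly to forms by the rule
$\As(f \bar g) = \As f\, \overline{\As g}$, and it takes sums of squares
to sums of squares.

\begin{remark} \label{closed}
Suppose $K = \sum_{j \in V} \rho_j K_j$ with
$K_j \in \Sigma(V\setminus j)$.  Averaging over the torus where all
$|z_k| = 1/2$ bounds the trace of the coefficient matrix of each $K_j$
in terms of $K$.  So, if a sequence of such forms $K$ converges, the
corresponding $K_j$ converge along a subsequence.  In particular, the
set of $p \in \cM(V)$ satisfying \eqref{CD} is closed.
\end{remark}

\section{Recursive Agler denominators} \label{sec:rec}

\begin{definition} \label{def:rec}
Define convex cones of forms $\cQ(V)$ and $\cR(V)$ by induction on
$|V|$:
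\begin{align*}
\cQ(V) &= \Big\{ \sum_{j \in V} \rho_j K_j : K_j \in \cR(V \setminus j) \Big\},\\
\cR(V) &= \big\{ K \in \Sigma(V) : \delta_i K \in \cQ(V \setminus i)
\text{ for every } i \in V \big\}.
\end{align*}
In particular, $\cQ(\varnothing) = \{0\}$ and
$\cR(\varnothing) = [0,\infty)$.  We call $p \in \cM(V)$
\emph{recursive} if
\[
|p + u \tilde p|^2 \in \cR(V \cup \{u\}),
\]
where $u$ denotes both a new variable and its index.
\end{definition}

Unwinding the definition, one sees that recursiveness is a finite
semi-definite feasibility problem.  The point of the definition is item
(3) below.

\begin{prop} \label{cones}
\begin{enumerate}
\item If $V$ and $W$ are disjoint, then
\[
\cR(V)\cR(W) \subset \cR(V \cup W), \qquad
\cQ(V)\cR(W) \subset \cQ(V \cup W).
\]
\item Setting $z_j$ equal to a point of the unit circle $\T$ maps
  $\cR(V)$ into $\cR(V\setminus j)$ and $\cQ(V)$ into
  $\cQ(V \setminus j)$.  The same is therefore true of $\mu_j$.
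\item Let $\As$ contract $z_a,z_b$ to $z_c$, and let
  $V' = (V\setminus\{a,b\}) \cup \{c\}$.  Then $\As$ maps $\cR(V)$ into
  $\cR(V')$.
\end{enumerate}
\end{prop}

\begin{proof}
All three operations preserve sums of squares, so we only need to check
the condition on $\delta_i$.  Each item is proved by induction on the
number of variables.  In (1) and (2) the statement about $\cQ$ follows
at once from the statement about $\cR$.  Let $K \in \cR(V)$ and write
\begin{equation} \label{deltaK}
\delta_i K = \sum_{j \in V \setminus i} \rho_j K_{i,j}, \qquad
K_{i,j} \in \cR(V\setminus\{i,j\}).
\end{equation}

(1) If $L \in \cR(W)$ and $i \in V$, then
$\delta_i(KL) = \sum_j \rho_j K_{i,j}L$, and the induction hypothesis
applies to $K_{i,j}L$.  The case $i \in W$ is the same.

(2) Evaluation of $z_j$ commutes with $\delta_i$ for $i \neq j$.  It
removes the term $\rho_j K_{i,j}$ from \eqref{deltaK}, and the induction
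hypothesis applies to the other terms.

(3) First consider the new variable.  We have
\[
\delta_c \As K = \tfrac12 (\mu_b \delta_a K + \mu_a \delta_b K).
\]
Indeed, as operators in the variables $z_a,z_b$, both sides send $1$ to
$1$, send $|z_az_b|^2$ to $-1$, and annihilate the other fourteen
monomials.  By (2), $\delta_c \As K \in \cQ(V' \setminus c)$.

Now let $i \in V' \setminus c$.  Then
\[
\delta_i \As K = \As \delta_i K = \sum_{j \in V\setminus i} \As(\rho_j K_{i,j}),
\]
and we show that each term is in $\cQ(V'\setminus i)$.  If $j \neq a,b$,
the term is $\rho_j \As K_{i,j}$ and the induction hypothesis applies.
If $j = a$, put $L = K_{i,a}$.  This form does not involve $z_a$, and we
expand it in $z_b$:
\[
L = L_{00} + z_b L_{10} + \bar z_b L_{01} + |z_b|^2 L_{11}.
\]
Then
\begin{equation} \label{key}
\As(\rho_a L) = L_{00} - |z_c|^2 L_{11}
= \tfrac12 \rho_c\, \mu_b L + \tfrac12 (1+|z_c|^2)\, \delta_b L .
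\end{equation}
By (2), $\mu_b L \in \cR(V\setminus\{i,a,b\})$, so the first term is in
$\cQ(V'\setminus i)$.  Because $L$ itself lies in
$\cR(V\setminus\{i,a\})$, we have
$\delta_b L \in \cQ(V\setminus\{i,a,b\})$.  Since
$1+|z_c|^2 \in \cR(\{c\})$, item (1) puts the second term in
$\cQ(V'\setminus i)$ as well.  The case $j=b$ is symmetric.
\end{proof}

If $L$ were only known to be a sum of squares, we would have no control
over the sign of $\delta_b L$ in \eqref{key}.  This is where the
argument breaks down for general Agler denominators.

\begin{prop} \label{polys}
Constants are recursive.  The recursive polynomials are closed under
Asano contractions, Schur-Hadamard products, limits, and setting a
variable equal to $1$.
\end{prop}

\begin{proof}
For a constant $\gamma$ we have $\delta_u|\gamma + u \bar \gamma|^2 = 0$.
Asano contraction and the substitution $z_j=1$ both commute with
$p \mapsto \tilde p$, so they preserve recursive polynomials by
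Proposition \ref{cones}.  If $p$ and $q$ are recursive and have no
variables in common, then $pq + u \tilde p \tilde q$ is the contraction
of
\[
(p + u_1 \tilde p)(q + u_2 \tilde q)
\]
in $u_1,u_2$, so $pq$ is recursive.  Combining this with further
contractions gives all Schur-Hadamard products.  Finally, the cones
$\cQ(V)$ and $\cR(V)$ are closed, by induction and Remark \ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recthm} (1)]
Let $K = |p + u\tilde p|^2$.  The condition $\delta_u K \in \cQ(V)$
gives \eqref{CD}.  Setting $u=0$ in the formula for $\delta_j K$ gives
\begin{equation} \label{fg}
|f|^2 - |g|^2 = K' + \sum_{k \neq j} \rho_k K'_k
\end{equation}
with $K', K'_k$ sums of squares.  So $|g| \leq |f|$ on the polydisk, and
there
\[
(1-|z_j|)\,|f| \leq |p| \leq 2|f|.
\]
Here $f = p|_{z_j=0}$.  Setting the variables to zero one at a time, we
get
\[
|p(0)| \prod_{j\in V} (1-|z_j|) \leq |p(z)| \leq 2^{|V|} |p(0)|,
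\qquad z \in \D^V .
\]
Hence $p$ is either zero or semi-stable.

In the second case $f$ is semi-stable too, so $f(T)$ is invertible for
commuting strict contractions $T$.  Replace each monomial
$\bar z^\beta z^\al$ in \eqref{fg} by $(T^\beta)^* T^\al$.  The right
side becomes a sum of operators $h(T)^*h(T)$ and
$h(T)^*(I - T_k^*T_k)h(T)$.  Therefore $g(T)^*g(T) \leq f(T)^*f(T)$,
which says $\|(g/f)(T)\| \leq 1$.
\end{proof}

\section{Symmetric factors} \label{sec:sym}

We now prove Theorem \ref{recthm} (2).  This requires an entire
hierarchy of sums of squares formulas, and we shall read all of them
off from two generating functions.

Let $q$ be symmetric and multi-affine in $d$ variables.  After
multiplying by a constant, we may assume
\[
q(z,\dots,z) = d! \prod_{a=1}^d (1+\lambda_a z), \qquad |\lambda_a| \leq 1.
\]
Introduce row vectors and the corresponding affine functions
\[
v^0_a = (1,\lambda_a), \quad v^1_a = (\bar\lambda_a, 1), \qquad
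\ell^0_a(z) = 1+\lambda_a z, \quad \ell^1_a(z) = \bar\lambda_a + z .
\]
For $\ep \in \{0,1\}$, $I \subset [d]$, and a set $S$ of $|I|$
variables, define the permanent
\[
P^\ep_I(z_S) = \per \big( \ell^\ep_a(z_j) \big)_{a \in I,\, j \in S}.
\]
A symmetric multi-affine polynomial is determined by its restriction to
the diagonal.  Hence $q = P^0_{[d]}$ and $\tilde q = P^1_{[d]}$.

Symmetric forms can be encoded by polynomials in the entries of a
$2\times 2$ matrix $X = (x_{rs})_{r,s \in \{0,1\}}$.  If $H(X)$ is
homogeneous of degree $|S|$, let $H[S]$ be the form
\[
H[S] = \prod_{j \in S} \Big( \sum_{r,s} z_j^r \bar z_j^s
\frac{\partial}{\partial x_{rs}} \Big) H .
\]
Put
\[
y = x_{00} - x_{11}, \qquad
\partial = \frac{\partial}{\partial x_{00}} - \frac{\partial}{\partial x_{11}}.
\]
The Leibniz rule gives
\begin{equation} \label{leibniz}
(H_1H_2)[S] = \sum H_1[S_1]\, H_2[S_2],
\end{equation}
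summed over all partitions $S = S_1 \sqcup S_2$ with $|S_k| = \deg H_k$.
We also have
\begin{equation} \label{dictionary}
\delta_i \big(H[S]\big) = (\partial H)[S \setminus i], \qquad
(yH)[S] = \sum_{j \in S} \rho_j\, H[S \setminus j].
\end{equation}

We work in the commutative ring
\[
\mathcal{A} = \C[X,t,\tau_1,\dots,\tau_d]/(\tau_1^2,\dots,\tau_d^2).
\]
Call an element of $\mathcal{A}$ \emph{positive} if $H[S]$ is a sum of
squares for every homogeneous component $H$ of the coefficient of every
monomial $t^k \tau^I$.  By \eqref{leibniz}, sums and products of
positive elements are positive.  We use the same word for expressions
$\sum_{\ep,\ep'} u^\ep \bar u^{\ep'} A_{\ep\ep'}$ with
$A_{\ep\ep'} \in \mathcal{A}$.  In that case $H[S]$ is a form on
$S \cup \{u\}$.

For $\ep,\ep' \in \{0,1\}$, let $M_{\ep\ep'}$ be the $d \times d$ matrix
with entries $v^\ep_a X (v^{\ep'}_b)^*$.  It has rank at most two, so
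expansion in principal minors gives
\[
D_{\ep\ep'} := \det\big(I - \diag(\tau) M_{\ep\ep'}\big)
= 1 - \sum_a \tau_a\, v^\ep_a X (v^{\ep'}_a)^* + \nu_{\ep\ep'} \det X ,
\]
where
\[
\nu_{\ep\ep'} = \sum_{a<b} \tau_a\tau_b\, c^\ep_{ab}\, \overline{c^{\ep'}_{ab}},
\qquad c^0_{ab} = \lambda_b - \lambda_a, \quad
c^1_{ab} = \bar\lambda_a - \bar\lambda_b .
\]
By MacMahon's master theorem, the coefficient of $\tau^I$ in
$1/D_{\ep\ep'}$ is the permanent $H$ of the principal submatrix of
$M_{\ep\ep'}$ indexed by $I$.  Using \eqref{leibniz}, we find
\begin{equation} \label{macmahon}
H[S] = \sum_{\sigma, \pi} \prod_{a \in I}
\ell^\ep_a(z_{\pi(a)})\, \overline{\ell^{\ep'}_{\sigma(a)}(z_{\pi(a)})}
= P^\ep_I(z_S)\, \overline{P^{\ep'}_I(z_S)},
\end{equation}
where $\sigma$ runs over the permutations of $I$ and $\pi$ over the
bijections $I \to S$.

Now define
\[
\eta = \sum_a (1-|\lambda_a|^2)\tau_a, \qquad
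E_{\ep\ep'} = D_{\ep\ep'} - t\, \nu_{\ep\ep'}, \qquad
\Theta = E_{00}E_{11} - t\eta^2 .
\]
The elements $E_{\ep\ep'}$ and $\Theta$ differ from $1$ by nilpotents,
so they are invertible.  The two generating functions are
\[
F = \frac{E_{11}}{\Theta} + \frac{u}{E_{10}} + \frac{\bar u}{E_{01}}
+ |u|^2 \frac{E_{00}}{\Theta},
\qquad G = \frac{\eta}{\Theta}.
\]

\begin{lemma} \label{positive}
$F$ and $G$ are positive.
\end{lemma}

\begin{proof}
Expand
\[
\frac{1}{E_{\ep\ep'}} = \sum_{k \geq 0} t^k\, \nu_{\ep\ep'}^k\, D_{\ep\ep'}^{-k-1},
\]
and let $H$ be the coefficient of $t^k\tau^I$.  By \eqref{leibniz} and
\eqref{macmahon}, $H[S]$ is a sum of terms $h^\ep\, \overline{h^{\ep'}}$
with
\[
h^\ep = \prod_{r=1}^{k} c^\ep_{a_r b_r} \prod_{r=0}^{k} P^\ep_{I_r}(z_{S_r}).
\]
The sum is over all ordered partitions of $I$ into pairs
$\{a_r < b_r\}$ and sets $I_0,\dots,I_k$, together with ordered
partitions of $S$ into sets $S_r$ with $|S_r| = |I_r|$.  This index set
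does not depend on $\ep,\ep'$.  Therefore $1/E_{00}$, $1/E_{11}$, and
$\sum_{\ep,\ep'} u^\ep\bar u^{\ep'}/E_{\ep\ep'}$ are positive, the last
one producing the squares $|h^0 + u h^1|^2$.

Since $|\lambda_a| \leq 1$, $\eta$ is positive.  Hence so are
\[
\frac1\Theta = \sum_{k\geq 0} (t\eta^2)^k (E_{00}E_{11})^{-k-1}
\]
and $G$.  Finally,
\[
F = \sum_{\ep,\ep'} \frac{u^\ep \bar u^{\ep'}}{E_{\ep\ep'}}
+ \frac{t\eta^2}{\Theta E_{00}} + |u|^2 \frac{t\eta^2}{\Theta E_{11}}
\]
is a sum of positive terms.
\end{proof}

\begin{lemma} \label{pde}
Let $\nabla = \partial - y\, \partial/\partial t$.  Then
\[
\nabla G = 0, \qquad \nabla F = (1-|u|^2)\, G, \qquad \delta_u F = y\, G .
\]
\end{lemma}

\begin{proof}
The operator $\nabla$ is a derivation, and $\nabla(\det X - t) = 0$
because $\partial \det X = -y$.  For row vectors $v = (v_0,v_1)$ and
$w = (w_0,w_1)$ we have $\nabla (vXw^*) = v_0\bar w_0 - v_1 \bar w_1$.
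It follows that
\[
\nabla E_{00} = -\eta, \qquad \nabla E_{11} = \eta, \qquad
\nabla E_{01} = \nabla E_{10} = 0 .
\]
Also $\nu_{00} = \nu_{11}$ and
$v_a^0X(v_a^0)^* - v_a^1X(v_a^1)^* = (1-|\lambda_a|^2)y$, so
\[
E_{11} - E_{00} = y\eta .
\]
Thus $\nabla \Theta = -\eta(E_{11} - E_{00}) + y\eta^2 = 0$.  The three
identities are now immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recthm} (2)]
Let $F_k$ and $G_k$ be the coefficients of $t^k\tau_1\cdots\tau_d$ in $F$
and $G$.  Give $x_{rs}$, $t$, $\tau_a$ the weights $1$, $2$, $-1$.  Then
$F$ has weight $0$ and $G$ has weight $-1$.  So $F_k$ and $G_k$ are
homogeneous in $X$ of degrees $d-2k$ and $d-2k-1$, and they vanish when
these numbers are negative.  Lemma \ref{pde} says
\[
\partial G_k = (k+1) y G_{k+1}, \qquad
\partial F_k = (k+1) y F_{k+1} + (1-|u|^2) G_k,
\]
and $\delta_u F_k = y G_k$.  By \eqref{dictionary}, for sets $S$ of the
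appropriate sizes and $i \in S$,
\begin{align*}
\delta_i\, G_k[S] &= (k+1) \sum_{j \in S \setminus i} \rho_j\, G_{k+1}[S\setminus\{i,j\}],\\
\delta_i\, F_k[S] &= (k+1) \sum_{j \in S \setminus i} \rho_j\, F_{k+1}[S\setminus\{i,j\}]
+ (1-|u|^2)\, G_k[S\setminus i],\\
\delta_u\, F_k[S] &= \sum_{j \in S} \rho_j\, G_k[S \setminus j].
\end{align*}
All of the forms $F_k[S]$ and $G_k[S]$ are sums of squares by Lemma
\ref{positive}.  Induction on $|S|$ now shows that $G_k[S] \in \cR(S)$
and $F_k[S] \in \cR(S \cup \{u\})$ for all $k$.

At $t=0$ we have $F = \sum u^\ep \bar u^{\ep'}/D_{\ep\ep'}$.  So
\eqref{macmahon} gives $F_0[S] = |q + u\tilde q|^2$ when $S$ is the set
of variables of $q$.  Hence $q$ is recursive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recthm} (3) and (4)]
In view of Proposition \ref{polys}, item (3) only requires us to treat
the substitution $z_j = \lambda \in \cD$.  This amounts to forming
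$p * (1+\lambda z_j)$ and then setting $z_j=1$, and $1+\lambda z_j$ is
recursive by (2).

For (4), let $s_L$ be the symbol of $L$.  Then $(L\otimes I)p$ is
obtained from $s_L * p$ by setting $z_j = 1$ for all $j \in V$.  So
$L \otimes I$ preserves recursive polynomials if $s_L$ is recursive.
Conversely, let $z_j'$, $j \in V$, be new variables.  The polynomial
$\prod_{j \in V} (1+z_jz_j')$ is recursive by (2) and (3), and
$L\otimes I$ maps it to $s_L$ with $z_j$ renamed $z_j'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{LYthm}]
The polynomial $q_1 * \dots * q_m$ is recursive by items (2) and (3) of
Theorem \ref{recthm}, and its constant term is not zero.  Item (1) gives
Theorem \ref{mainthm}.

The polynomial $P(r_1z_1,\dots,r_nz_n)$ is the Schur-Hadamard product of
the factors $1 + r_jz_j$ and, for $j<k$, the factors
$1 + a_{jk}z_j + \overline{a_{jk}}z_k + z_jz_k$.  Writing
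$a_{jk} = b\omega$ with $0\leq b \leq 1$ and $|\omega|=1$, the latter
equals
\[
\big(1 + b(z_j+z_k) + z_jz_k\big) * (1+\omega z_j) * (1+\bar\omega z_k).
\]
The zeros of $1+2bz+z^2$ lie on $\T$, so Theorem \ref{mainthm} applies.
Since $P = \tilde P$, we have $g = \tilde f$ in $\cM([n]\setminus j)$,
so $g/f$ is inner.  Lastly, $m_j = (1-\phi)/(1+\phi)$ with
$\phi = z_jg/f$, and $\phi(T)$ is a strict contraction.
\end{proof}

\section{Determinantal case} \label{sec:det}

This section proves Theorem \ref{detthm}.  Let $Y$ be a real symmetric
$8 \times 8$ matrix whose indices are grouped into four pairs
$B_j = \{j,j'\}$, $j = 0,1,2,3$.  Write $[I|J]$ for the minor of $Y$
with rows $I$ and columns $J$.  For $J \subset B_0$ put
\[
Q_J(Y) = \sum_{\gamma} [J \cup \gamma\, |\, J \cup \gamma],
\]
where $\gamma$ runs over the eight sets containing exactly one element
of each of $B_1,B_2,B_3$ and nothing else.  Let
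\[
\Delta = Q_{0}\, Q_{0'} - Q_{\varnothing}\, Q_{00'} .
\]
Up to constant factors the $Q_J$ are mixed discriminants, and $\Delta$
is a Rayleigh difference of a real stable polynomial.  Such differences
are nonnegative.  The question of when they are sums of squares was
studied in \cite{KPV15}, where the V\'amos matroid is shown to give one
that is not.

\begin{lemma} \label{notSOS}
$\Delta$ is not a sum of squares of real polynomials in the entries
of~$Y$.
\end{lemma}

\begin{proof}
Suppose it is.  Let $\mathcal{W}$ be the vector space of real
polynomials $f$ such that $f^2 \leq C \Delta$ for some constant $C$.
Each $f \in \mathcal{W}$ vanishes at the real zeros of $\Delta$.

Below, every operation on indices is applied to rows and columns
together.  Both $\Delta$ and $\mathcal{W}$ are invariant under changing
the sign of an index and under interchanging $j$ with $j'$.  Scaling the
index $0$, or the index $0'$, by $s$ multiplies $\Delta$ by $s^2$.
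Scaling both indices of $B_j$ by $s$ multiplies $\Delta$ by $s^4$.  So
every monomial of every $f \in \mathcal{W}$ contains $0$ once, $0'$
once, and two indices from each $B_j$, $j\geq 1$, counted with
multiplicity.

Let $Y^\circ$ be the permutation matrix of
$(0\,1)(1'\,2)(2'\,3)(3'\,0')$.  At $Y^\circ$ we have
$Q_\varnothing = 0$ and $Q_0 = Q_{0'} = 1$, so $\Delta(Y^\circ) = 1$.
Hence some $f \in \mathcal{W}$ is nonzero at $Y^\circ$.  By the degree
conditions, $f$ contains the monomial $Y_{01}Y_{1'2}Y_{2'3}Y_{3'0'}$.
Average $f$ over all sign changes, weighting by the product of the
signs.  The result is a nonzero element of $\mathcal{W}$ which is
\emph{multilinear}, meaning that each of its monomials contains each
index exactly once.  We call it $f$ again, and reach a contradiction by
showing $f=0$.

Since $\Delta$ vanishes on matrices of rank at most three, so does $f$.
By the second fundamental theorem for the orthogonal group
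\cite[Chapter II]{hW39}, the polynomials vanishing on all Gram matrices
of vectors in $\R^3$ form the ideal generated by the $4\times4$ minors.
So $f$ is a linear combination of $4 \times 4$ minors $[I|J]$ with $I$
and $J$ complementary.

\begin{claim}
Interchanging $j$ and $j'$ changes the sign of $f$, for $j=0,1,2,3$.
\end{claim}

Let $f^+ \in \mathcal{W}$ be the sum of $f$ and its image under the
interchange.  Minors with $j$ and $j'$ on the same side cancel, so
\[
f^+ = \sum c_{IJ} \big( [jI\,|\,j'J] + [j'I\,|\,jJ] \big),
\]
where $I,J$ are complementary triples of the other six indices.  Put
$h = \sum c_{IJ}[I|J]$.  This is a polynomial in the off-diagonal
entries of a symmetric $6\times 6$ matrix $Y'$.

If $j \geq 1$, take
$Y = \left(\begin{smallmatrix} 0&1\\1&0\end{smallmatrix}\right) \oplus Y'$,
with the first block on $B_j$.  Then $\Delta = 0$ and $f^+ = 2h(Y')$, so
$h=0$.  If $j=0$, take
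$Y = \left(\begin{smallmatrix} 1&1\\1&1\end{smallmatrix}\right) \oplus (Y' + sI)$.
Then $f^+ = 2h(Y')$ and $\Delta = Q_\varnothing^2$.  As $Q_\varnothing$
is a real cubic in $s$, it has a real zero, and again $h=0$.

Applying the identity $h=0$ to the Schur complement of the entry
$Y_{jj}$ shows that $\sum c_{IJ}[jI\,|\,jJ] = 0$ identically.  Add row
and column $j'$ to row and column $j$ in this identity.  The cross terms
give $f^+=0$, which proves the claim.

\begin{claim}
$f = c_1 m_1 + c_2m_2 + c_3m_3$ for some constants $c_k$, where
\[
m_1 = [B_0B_1|B_2B_3], \quad m_2 = [B_0B_2|B_1B_3], \quad m_3 = [B_0B_3|B_1B_2].
\]
\end{claim}

The multilinear polynomials form the permutation representation of $S_8$
on perfect matchings.  This is the sum of the irreducible
representations whose Young diagrams have all rows of even length, each
taken once \cite[Section VII.2]{iM95}.  A $4\times 4$ minor with
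complementary rows and columns is alternating in four indices, so it
lies in the only summand with at least four rows, which has shape
$(2,2,2,2)$.  By Young's rule, the vectors of this summand that are
alternating in each pair $B_j$ form a space of dimension
$K_{(4,4),(2,2,2,2)} = 3$.  The three minors $m_k$ lie in this space.
They are independent, since only $m_2$ is nonzero at $Y^\circ$ and we
may permute $B_1,B_2,B_3$.  This proves the claim.

To finish, evaluate at
\[
Y = \left( \begin{bmatrix} 1&1\\1&1 \end{bmatrix} \oplus
\begin{bmatrix} 1&1\\1&1/2 \end{bmatrix} \right) \otimes I_2 ,
\]
with block rows $B_0,B_1,B_2,B_3$.  Each $Q_J$ has the factor
\[
\sum_{k \in B_2,\, l \in B_3} (Y_{kk}Y_{ll} - Y_{kl}^2) = 2 - 2 = 0,
\]
so $\Delta = 0$.  On the other hand $m_1 = 0$ and $m_2 = m_3 = 1$.  Hence
$c_2 + c_3 = 0$.  Permuting $B_1,B_2,B_3$ gives $c_1+c_3 = 0$ and
$c_1+c_2=0$; no signs appear, because exchanging two pairs is an even
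permutation.  Therefore $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detthm}]
Let $N$ be the real $8\times 44$ matrix whose columns are the eight
standard basis vectors, followed by $36$ vectors $n_k$ such that the
matrices $n_kn_k^t$ form a basis of the symmetric matrices.  With
$W = \diag(w)$,
\[
\det(NWN^t) = \det\big(\diag(w_0,w_{0'},\dots,w_3,w_{3'}) + Y\big),
\]
where $Y = \sum_k w_k n_kn_k^t$.  Let $\Pi = N^t(NN^t)^{-1}N$, an
orthogonal projection.  Then
$\det(NWN^t) = \det(NN^t)\det(I - \Pi + \Pi W)$.  Substitute
$w_k = i(1+z_k)/(1-z_k)$ in all $44$ variables.  Since the left side is
homogeneous of degree eight, the factor $i$ may be dropped, and
\[
\prod_k (1-z_k)\, \det(NWN^t) = \det(NN^t)\, \det\big(I - (I-2\Pi)Z\big).
\]
Set $z_0=0$, that is, $w_0 = i$.  The last determinant becomes
$\det(I-K_1Z)$, where $K_1$ is a $43\times43$ principal submatrix of the
unitary $I - 2\Pi$.  Let $p_r$ be the result of contracting the pairs
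$z_j,z_{j'}$, $j=1,2,3$, in $\det(I - rK_1Z)$.

We claim that $p_1$ does not satisfy \eqref{CD}.  Suppose it does.  Then
so does the polynomial $p$ obtained from $p_1$ by setting the three new
variables equal to $-1$.  Contracting $z,z'$ and evaluating at $-1$
sends
\[
(1-z)(1-z')(A + Bw + Cw' + Dww') \quad \text{to} \quad 2i(B+C).
\]
It follows that
\[
p = \kappa\, (1-z_{0'}) \big(Q_{00'} + iQ_{0'} + w_{0'} (Q_0 + i Q_\varnothing)\big),
\]
where $\kappa$ is a nonzero constant times the product of $1-z_k$ over
the last $36$ variables.  Thus $p = f + z_{0'}g$ with
\begin{align*}
f &= \kappa\, \big(Q_{00'} - Q_\varnothing + i(Q_{0'} + Q_0)\big),\\
g &= -\kappa\, \big(Q_{00'} + Q_\varnothing + i(Q_{0'} - Q_0)\big).
\end{align*}
Restrict the last $36$ variables to $\T\setminus\{1\}$, so that $Y$ is an
arbitrary real symmetric matrix.  There
$|p|^2 - |\tilde p|^2 = \rho_{0'}(|f|^2 - |g|^2)$, and \eqref{CD} gives
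\[
4|\kappa|^2 \Delta(Y) = |f|^2 - |g|^2 = \sum_l |h_l|^2
\]
with each $h_l$ multi-affine in these $36$ variables.  But $h_l/\kappa$
is then a polynomial in the $w_k$, and hence in $Y$.  Taking real and
imaginary parts, we contradict Lemma \ref{notSOS}.

By Remark \ref{closed}, $p_r$ fails \eqref{CD} for some $r<1$.  Let
$K = rK_1$.  Then $\det(I-KZ)$ is stable, and so is $p_r$ by Theorem
\ref{asano}.  By \cite[Theorem 5.2]{GKW13}, $\tilde q/q$ is in the Agler
class whenever $q = \det(I-KZ)$ with $K$ a contraction.  So
$\det(I-KZ)$ is an Agler denominator by Theorem \ref{bounds}, while $p_r$
is not.
\end{proof}

\section{Examples} \label{sec:ex}

We begin with subgraph counting.  Take a graph with edge set $E$, and
for each vertex $v$ of degree $d_v$ choose weights $c_v(k)$ such that
$\sum_k \binom{d_v}{k}c_v(k)z^k$ has no zeros in $\D$.  The polynomial
\[
\sum_{\al \subset E} z^\al \prod_v c_v(\deg_\al v),
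\]
studied in \cite{dR99} and \cite{dW09}, is a Schur-Hadamard product with
one symmetric factor for each vertex.  It is therefore an Agler
denominator.  In the same way, Theorem \ref{mainthm} covers the
four-body interactions of \cite[Example 7(d)]{dR10}.

Next, consider $P_\beta = \sum_\al e^{\beta W_\al} z^\al$ with arbitrary
$W_\al \in \C$.  Ruelle \cite[Theorem 9]{dR10} proved that if $P_\beta$
and $\tilde P_\beta$ are semi-stable along a sequence
$\beta \downarrow 0$, then for every $\beta>0$ the polynomial $P_\beta$
has the form \eqref{LY}, up to a constant factor and rotations of the
variables.  So a spin system which has the Lee-Yang property at
arbitrarily high temperatures satisfies the operator inequalities of
Theorem \ref{LYthm} at all temperatures.

Our formulas also show that every polynomial \eqref{LY} divides some
$\det(I - UZ)$, where $U$ is unitary and $Z$ is diagonal with the
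variables repeated along the diagonal.  Indeed, $P = \tilde P$ is
recursive, and setting $u=1$ shows $|P|^2 \in \cR([n])$.  So if
$P = f + z_jg$, there are vector polynomials $A_k$ with
$|f|^2 - |g|^2 = \sum_{k\neq j} \rho_k |A_k|^2$.  The lurking isometry
argument gives a unitary $U_j$ with
\[
U_j \big(f, (z_kA_k)_{k \neq j}\big) = \big(-g, (A_k)_{k\neq j}\big).
\]
At a zero of $P$ we have $f = -z_jg$, so the vector on the right is
fixed by $U_jZ$.  Hence $g \det(I-U_jZ)$ vanishes on the zero set of $P$,
and the irreducible factor of $P$ containing $z_j$ divides
$\det(I-U_jZ)$.  Now take $U = \bigoplus_j U_j$.

Finally, Theorem \ref{recthm} (4) applies to some quantum ferromagnets.
Let the Pauli matrices $\sigma^x_j,\sigma^y_j,\sigma^z_j$ act on
$\cM([n])$ through the basis $1,z_j$, and let
\[
H = \sum_{j<k} \big(J^x_{jk}\sigma^x_j\sigma^x_k + J^y_{jk}\sigma^y_j\sigma^y_k
+ J^z_{jk}\sigma^z_j\sigma^z_k\big) + \sum_j \big(h^x_j\sigma^x_j + h^y_j\sigma^y_j\big)
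\]
with real coefficients.

\begin{prop} \label{quantum}
If $J^z_{jk} \geq |J^x_{jk}| + |J^y_{jk}|$ for all $j<k$, then the symbol
of $e^{H}$ is recursive.
\end{prop}

\begin{proof}
By Theorem \ref{recthm}, the operators with recursive symbols form a
closed semigroup.  By the Lie product formula, the operators $A$ such
that $e^{sA}$ is in this semigroup for all $s\geq0$ form a closed convex
cone $\mathcal{G}$.  We must show $H \in \mathcal{G}$.

The operator $e^{s\sigma_j^z\sigma_k^z}$ is a multiple of the
Schur-Hadamard product with $1 + e^{-2s}(z_j+z_k) + z_jz_k$, so
$\sigma_j^z\sigma_k^z \in \mathcal{G}$.  For all real $s$, the symbols of
$e^{s\sigma^x}$ and $e^{s\sigma^y}$ are multiples of two variable
polynomials \eqref{LY}.  So $\pm\sigma_j^x,\pm\sigma_j^y \in \mathcal{G}$,
and $\mathcal{G}$ is invariant under conjugation by their exponentials.
Since
\[
e^{s\sigma^y}\sigma^z e^{-s\sigma^y} = \cosh(2s)\,\sigma^z + i\sinh(2s)\,\sigma^x,
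\]
the cone contains $(\sigma^z_j + ia\sigma_j^x)(\sigma_k^z + ib\sigma_k^x)$
for all $a,b \in [-1,1]$.  Adding the same operator with $-a,-b$ gives
$\sigma^z_j\sigma^z_k \pm \sigma^x_j\sigma^x_k \in \mathcal{G}$.  In the
same way $\sigma^z_j\sigma^z_k \pm \sigma^y_j\sigma^y_k \in \mathcal{G}$.
The operator $H$ is a nonnegative combination of the elements we have
found.
\end{proof}

This includes the transverse field Ising model.  The Lee-Yang property
itself holds in the larger range
$J^z_{jk} \geq \max(|J^x_{jk}|,|J^y_{jk}|)$ \cite{tA70}, \cite{SF71}.  Our
argument does not reach the rest of that range, and in particular it
does not cover the isotropic Heisenberg ferromagnet.

\end{document}
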